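\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LC}{\mathfrak{LC}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pu}{{\cdot}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\cls}{cls}
\DeclareMathOperator{\dist}{dist}
\begin{document}
\title[Universal forcing for Carath\'eodory differential equations]
{Universal forcing for Carath\'eodory differential equations. Chain recurrence, spectral decomposition and attractors}
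\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct one quasi-periodic function $h$, with two frequencies and smooth in time, such that $\dot x=F(x)+\ep\,h(t)$ has finitely many chain components for every locally Lipschitz vector field $F$ and every $\ep\neq0$ for which the equation is dissipative. Hence the global attractor of the skew-product flow has a finest Morse decomposition, and the pullback attractors are finite unions of unstable sets, with no exceptional vector fields or parameters. The result holds over every non-periodic almost periodic base, for Carath\'eodory equations, and for the two-dimensional Navier--Stokes equations at all viscosities simultaneously. We also show that, for a given equation and a dense set of forcing terms, every chain component is topologically transitive. This gives a spectral decomposition in the sense of Smale without any hyperbolicity.
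\end{abstract}
\maketitle

\section{Introduction}\label{secintro}
This paper studies the internal structure of the attractors of dissipative nonautonomous differential equations. Longo, Novo and Obaya~\cite{LNO} proved that Carath\'eodory equations generate continuous skew-product flows for suitable weak topologies, and obtained global and pullback attractors for them. We ask whether these attractors split into finitely many indecomposable pieces. We show that an arbitrarily small almost periodic forcing term achieves this, and that a single forcing term serves for all vector fields at once. In its simplest form, the main result (Theorem~\ref{thm:universal}) says that for each irrational $\alpha$ and each dimension $N$ there is a smooth quasi-periodic function $h\colon\R\to\R^N$, with frequencies $1$ and $\alpha$, such that the skew-product flow of
\begin{equation}\label{eq:intro}
\dot x=F(x)+\ep\,h(t)
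\end{equation}
has finitely many chain components for \emph{every} locally Lipschitz $F$ and \emph{every} $\ep\ne0$ for which~\eqref{eq:intro} is dissipative. No hyperbolicity, monotonicity or genericity is assumed.
\par\smallskip
The decomposition of a dynamical system into finitely many transitive sets goes back to Smale~\cite{Sm}, who obtained it from hyperbolicity. Conley~\cite{Co} gave a decomposition into chain components which is always valid but may be infinite. By the work of Newhouse~\cite{Ne}, infinitely many attractors coexist for locally generic smooth systems, and Berger~\cite{Be} showed that this may happen for all the parameters of a locally generic family. Palis~\cite{Pa} conjectured that finiteness of attractors is nevertheless a dense property. In the nonautonomous theory, the consequences of a Morse decomposition are well understood (see Rasmussen~\cite{Ra}, Carvalho \emph{et al.}~\cite{CLR} and Bortolan \emph{et al.}~\cite{BCCL}). Its existence is usually derived from a special structure, such as proximity to a gradient system with hyperbolic equilibria (Wang~\cite{Wa}) or a scalar parabolic equation (Broche \emph{et al.}~\cite{BCV}). For generic forcing of scalar limit periodic equations, see Alonso \emph{et al.}~\cite{AOO}.
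\par\smallskip
The closest general results that we know concern random perturbations. Ara\'ujo~\cite{Ar} proved that nondegenerate independent noise leaves finitely many minimal invariant domains and physical measures; see Barrientos \emph{et al.}~\cite{BNNT} for extensions, and Colonius and Kliemann~\cite{CK} for the related theory of control sets. In Ara\'ujo's setting an invariant domain contains a ball whose radius is fixed by the noise. This mechanism is absent in~\eqref{eq:intro}, where the forcing is deterministic and has zero entropy, and in any case it does not count the components which are not attracting.
\par\smallskip
The paper is arranged in the following way. Section~\ref{secprel} presents the equations and reduces them to discrete-time systems with a control. Section~\ref{secrank} contains the main tool. The \emph{rank} of a finite piece of forcing is the largest number of its orbits which cannot be joined in a cycle by controls of size less than $b$. We prove that, if the rank is at most $K$ for the tolerance $b$, then a change of the forcing smaller than $b$ makes it at most $K$ for any prescribed smaller tolerance. The point is that $K$ does not grow. The idea of working with a word of minimal rank is borrowed from the theory of synchronizing automata (see Trahtman~\cite{Tr}). Here it is combined with a deformation argument for perfect matchings. Section~\ref{secuniv} iterates this result to construct the universal forcing term.
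\par\smallskip
Section~\ref{secspec} deals with a fixed Carath\'eodory equation. We prove that there are forcing terms over the same base, small together with any given number of time derivatives, for which the chain recurrent set is a finite union of transitive sets and the basins of the attracting ones fill an open and dense set (Theorem~\ref{thm:spectral}). Thus the topological part of the picture proposed by Palis holds in the class of almost periodic equations, in every dimension and for the non-attracting pieces as well. Finally, Section~\ref{secappl} describes the pullback attractors and the dichotomy spectrum, and extends the results to semilinear parabolic equations, including the Navier--Stokes equations in two dimensions.

\section{Topological preliminaries}\label{secprel}
We first fix the class of equations and recall some facts on chain recurrence. Then we introduce the abstract systems to which all the later arguments refer.

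\subsection{Spaces and flows}
Throughout the paper, $\Omega$ is a compact metric space with a minimal flow $(t,\omega)\mapsto\omega\pu t$ which preserves the distance and does not reduce to a point or a periodic orbit. The hull of any non-periodic almost periodic function is of this type, and so is an irrational linear flow on $\mathbb T^d$, $d\ge2$. We denote by $C^\infty_\sigma(\Omega,\R^N)$ the space of continuous functions $h\colon\Omega\to\R^N$ whose derivatives of all orders along the flow exist and are continuous on $\Omega$, and by $\|h\|_r$ the largest of the supremum norms of those of orders $0,\dots,r$. The closed ball of $\R^N$ with center $0$ and radius $j$ is $B_j$.

As in~\cite{LNO}, $\LC$ is the space of Borel functions $f\colon\R\times\R^N\to\R^N$ which admit on each $B_j$ an $m$-bound and an $l$-bound. These are functions $m^j,l^j\in L^1_{loc}$ such that, for a.e.\ $t$ and all $x,x'\in B_j$,
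\[
|f(t,x)|\le m^j(t),\qquad |f(t,x)-f(t,x')|\le l^j(t)\,|x-x'|\,.
\]
The weak topology $\sigma_D$ is generated by the seminorms $|\int_If(t,x)\,dt|$, where $I$ is an interval with rational endpoints and $x$ belongs to a countable dense set $D$. It is coarser than the topologies $\sigma_\Theta$ of~\cite{LNO}.

\begin{defn}
A \emph{Carath\'eodory family} is a continuous map $\Omega\to(\LC,\sigma_D)$, $\omega\mapsto f_\omega$, such that $f_{\omega\pu s}(t,x)=f_\omega(t+s,x)$ and whose $m$-bounds and $l$-bounds are $L^1_{loc}$-equicontinuous. That is, for each $j$, their integrals over an interval tend to $0$ with the length of the interval, uniformly in $\omega$.
\end{defn}

The solutions $x(t,\omega,x_0)$ of $\dot x=f_\omega(t,x)$ depend continuously on $(\omega,x_0)$; see Artstein~\cite{Art} and~\cite[Section~3]{LNO}. Indeed, approximation by step functions shows that $\int_0^tf_\omega(s,x(s))\,ds$ is continuous in $\omega$ for each continuous $x(\cdot)$, locally uniformly in $t$, and Gronwall's inequality applies. Hence $\Pi(t,\omega,x_0)=(\omega\pu t,x(t,\omega,x_0))$ is a continuous local skew-product flow.

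\begin{defn}\label{def:diss}
The family is \emph{dissipative} if its solutions are defined on $[0,\infty)$ and there is $R>0$ such that, for each $\rho>0$, there is $t_\rho$ with $|x(t,\omega,x_0)|\le R$ whenever $t\ge t_\rho$, $|x_0|\le\rho$ and $\omega\in\Omega$. It is \emph{dissipative under bounded forcing} if, for each $c>0$, the same holds for all the equations $\dot x=f_\omega(t,x)+q(t)$ with $q$ continuous and $|q|\le c$, with $R$ and $t_\rho$ independent of $q$.
\end{defn}

A dissipative family has a global attractor $\A\subset\Omega\times\R^N$, whose sections $A_\omega$ form the pullback attractor (see~\cite[Section~5]{LNO}).

\subsection{Chain recurrence}
Let $G$ be a continuous map of a compact metric space $Z$ into itself. A \emph{$\delta$-chain} is a sequence $z_0,\dots,z_n$, $n\ge1$, with $d(G(z_k),z_{k+1})<\delta$. The point $z'$ is \emph{attainable} from $z$ if there are $\delta$-chains from $z$ to $z'$ for all $\delta>0$. The points attainable from themselves form the \emph{chain recurrent set}, and its classes of mutually attainable points are the \emph{chain components}. An \emph{attractor} is a compact invariant set which attracts uniformly one of its neighborhoods. We use the following standard facts (see~\cite{Co} and Akin~\cite{Ak}).
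\begin{itemize}
\item[(F1)] Each chain component $\Lambda$ is compact and $G(\Lambda)=\Lambda$. The omega limit set $\mathbb O(z)$ of a point lies in one component, and so does the alpha limit set of a complete orbit. The chain recurrent set is upper semicontinuous in $G$.
\item[(F2)] Distinct components $\Lambda_1,\dots,\Lambda_m$ have disjoint compact neighborhoods $Z_1,\dots,Z_m$ such that, for some $\delta>0$, the $\delta$-chains from one $Z_i$ to another create no cycle among the indices. (Attainability is a closed relation.)
\item[(F3)] An attractor contains all the points attainable from it. The components contained in it are those of the restricted map, and if there is only one, it coincides with the attractor.
\item[(F4)] If there are finitely many components, they are isolated invariant sets and form the finest Morse decomposition. From each of them one can attain a component which is an attractor.
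\end{itemize}
By the chain components of a dissipative family we mean those of $\Pi$ on $\A$. If a flow or semiflow is the suspension of a map with constant return time, then its attractors and chain components are the suspensions of those of the map.

\subsection{Controlled systems}
The flow on $\Omega$ is a translation on a compact abelian group. A nontrivial character provides $\tau>0$ and a continuous map $\chi\colon\Omega\to\R/\tau\Z$ with $\chi(\omega\pu t)=\chi(\omega)+t$. We fix them and set
\[
Y=\chi^{-1}(0),\qquad Ty=y\pu\tau\,.
\]
Then $T$ is a minimal isometry of an infinite compact space. In particular $T$ has no periodic points, and nonempty open subsets of $Y$ are uncountable.

\begin{defn}\label{def:system}
Let $\U$ be a Banach space. A \emph{compact family of controlled systems} consists of two compact metric spaces $P$, $X$ and a continuous map $\Phi\colon P\times Y\times X\times\U\to X$ such that
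\begin{itemize}
\item[(S1)] for each $p\in P$, $\Phi(p,\cdot)$ is uniformly continuous on $Y\times X\times B$ for every bounded $B\subset\U$;
\item[(S2)] there is $L>0$ such that, for all $p,y,x,x',u$, there is $u'\in\U$ with
\[
\|u'-u\|\le L\,d(x,x')\quad\text{and}\quad\Phi(p,y,x',u')=\Phi(p,y,x,u)\,.
\]
\end{itemize}
When $p$ is fixed we omit it and speak of a \emph{controlled system}. Each $g\in C(Y,\U)$ defines on $Z=Y\times X$ the map
\[
G_g(y,x)=\big(Ty,\Phi(y,x,g(y))\big)\,.
\]
\end{defn}

For ordinary differential equations we use the following space of controls. Choose nonzero smooth functions $\beta_n\ge0$, with $\|\beta_n\|_{C^n}\le1$, supported in nested compact intervals $J_n\subset(0,\tau)$ whose lengths tend to $0$. Let $\U=\ell^1(\N,\R^N)$, and associate to $u=(u^n)\in\U$ the smooth function $u(t)=\sum_nu^n\beta_n(t)$. To each $g\in C(Y,\U)$ there corresponds $h_g\in C^\infty_\sigma(\Omega,\R^N)$, given by
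\begin{equation}\label{eq:hg}
h_g(y\pu t)=g(y)(t),\qquad y\in Y,\ 0\le t\le\tau\,,
\end{equation}
and $\|h_g\|_r\le C_r\|g\|$ for every $r$. Given a Carath\'eodory family $f$, we consider the equations
\begin{equation}\label{eq:main}
\dot x=f_\omega(t,x)+F(\omega\pu t,x)+\ep\,h(\omega\pu t)\,.
\end{equation}

\begin{prop}\label{prop:reduction}
Let $j,k\in\N$, and let $P$ be the set of pairs $(F,\ep)$ such that $F\colon\Omega\times B_j\to\R^N$ has supremum norm and Lipschitz constant at most $k$, and $1/k\le|\ep|\le k$. There is a compact family of controlled systems, with parameter space $P$ and $X=B_j$, with the following property. If~\eqref{eq:main} is dissipative for $h=h_g$, $\A\subset\Omega\times\Int B_j$ and $(F|_{\Omega\times B_j},\ep)\in P$, then $\A\cap(Y\times\R^N)$ is an attractor of $G_g$, and near it $G_g$ is the time-$\tau$ map of $\Pi$.
\end{prop}
\begin{proof}
The set $P$ is compact for the uniform topology. Let $\pi$ be the nearest point projection onto $B_j$, and define $\Phi(p,y,x,u)=\pi(\xi(\tau))$, where
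\[
\dot\xi=f_y(t,\pi\xi)+F(y\pu t,\pi\xi)+\ep\,u(t),\qquad\xi(0)=x\,.
\]
This equation is globally Lipschitz, with $L^1_{loc}$-equicontinuous $l$-bounds. Thus $\Phi$ is continuous, and (S1) follows because bounded subsets of $\U$ give relatively compact subsets of $C([0,\tau],\R^N)$.

To check (S2), fix $n$ such that the integral of the $l$-bound over $J_n$ is at most $1/4$ for all $p$ and $y$. Let $t_1$ be the right endpoint of $J_n$ and $c=\int\beta_n$. For $v\in\R^N$, let $\Theta(v)$ be the value at $t_1$ of the solution starting at $x'$ with control $u(t)+v\beta_n(t)$. By Gronwall's inequality,
\[
|\Theta(v)-\Theta(v')-\ep c\,(v-v')|\le\tfrac14e^{1/4}|\ep|\,c\,|v-v'|\le\tfrac12|\ep|\,c\,|v-v'|\,.
\]
Hence $\Theta$ is a bijection of $\R^N$ whose inverse has Lipschitz constant at most $2k/c$. Choose $v$ with $\Theta(v)=\xi(t_1)$. Then $|v|\le(2k/c)\,|\Theta(0)-\xi(t_1)|\le L\,|x-x'|$ for a constant $L$, and the two solutions coincide on $[t_1,\tau]$.

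Finally, $\A$ is asymptotically stable, so the projections have no effect on the trajectories which start near it.
\end{proof}

We will often change a function $g\in C(Y,\U)$ in the following way. Let $S\subset Y$ be finite, and prescribe at each $y\in S$ a value at distance less than $b$ from $g(y)$. Adding bump functions with disjoint supports, we obtain $g^l\in C(Y,\U)$, $l\in\N$, which take these values, satisfy $\|g^l-g\|<b$, and agree with $g$ outside the $1/l$-neighborhood of $S$. We call them \emph{local modifications} of $g$ at $S$. At each point outside $S$ one has $g^l=g$ for $l$ large.

\section{The rank of an input}\label{secrank}
In this section a controlled system is fixed. We attach an integer to each finite piece of forcing, and show that a bound for it can be carried from one tolerance to any other.

\subsection{Definitions and first results}
An \emph{input over $y\in Y$} is a sequence $w=(w_n)_{n\in I}$ in $\U$, where $I$ is an interval of $\Z$. If $I$ is finite we call it a \emph{word}, and we identify it with its time translates, translating $y$ accordingly. For $b>0$, a \emph{$b$-path} of $w$ is a sequence $(x_n)$ in $X$, given together with controls $u_n$, such that
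\[
x_{n+1}=\Phi(T^ny,x_n,u_n),\qquad\|u_n-w_n\|<b\,.
\]
It is an \emph{orbit} if $u_n=w_n$ for all $n$, and it is \emph{complete} if it is defined on $\Z$. The words, paths and orbits of $g\in C(Y,\U)$ are those of the inputs $w_n=g(T^ny)$. In this case we also regard a path as the sequence $(T^ny,x_n)$ in $Z$.

\begin{defn}
Let $\xi$ and $\zeta$ be orbits of $w$ on $I$. We write $\xi\to_b\zeta$, and speak of an \emph{arrow}, if there are $s\le t$ in $I$ and a $b$-path with $x_s=\xi_s$ and $d(x_t,\zeta_t)<b/L$. The orbits $\xi^1,\dots,\xi^K$ are \emph{$b$-independent} if the arrows $\xi^i\to_b\xi^j$, $i\ne j$, form no cycle. The \emph{$b$-rank} of a word is the largest size of a $b$-independent family of its orbits.
\end{defn}

By (S2), the path in an arrow can be continued for one step so that it reaches exactly the next point $\Phi(T^ty,\zeta_t,w_t)$ of $\zeta$. We will use this without further comment.

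\begin{lem}\label{lem:basic}
The following statements hold.
\begin{itemize}
\item[(i)] The $b$-rank of a word is at most the largest size of a $(b/L)$-separated subset of $X$. It is at most the $b$-rank of any subword, and it is nonincreasing in $b$.
\item[(ii)] Pointwise limits of $b$-independent families are $b$-independent, also when $p$, $y$ and the input vary and converge pointwise. In particular, the $b$-rank of words of a given length is upper semicontinuous in $(p,y,w)$.
\item[(iii)] If all the subwords of an input on $\Z$ have $b$-rank at least $K$, then it has $K$ complete $b$-independent orbits.
\end{itemize}
\end{lem}
\begin{proof}
If $d(\xi_s,\zeta_s)<b/L$ for some $s$, there are arrows in both directions. Moreover, arrows persist when the interval or $b$ is enlarged. This proves (i). An arrow involves finitely many steps and strict inequalities, so it persists, with the same controls, under small changes of the data. Together with the compactness of $X$ this gives (ii). For (iii), take independent families on $[-n,n]$ and pass to a pointwise limit.
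\end{proof}

Let $w$ be an input on $\Z$, and consider its orbits defined on half-lines $[s,\infty)$. Write $\xi\succeq\zeta$ if $\xi\to_b\zeta$ on every such half-line where both are defined. Concatenation of paths shows that $\succeq$ is a preorder. Its equivalence classes are the \emph{future classes} of $w$ for the tolerance $b$. The \emph{past classes} are defined in the same way with half-lines $(-\infty,s]$. Neither changes if $w$ is altered at finitely many times.

\begin{lem}\label{lem:classes}
If $w$ has subwords of $b$-rank at most $K$ at arbitrarily large positive (resp.\ negative) times, then it has at most $K$ future (resp.\ past) classes. In this case, any $K$ orbits which are $b$-independent on a corresponding half-line represent each class exactly once.
\end{lem}
\begin{proof}
Take $K+1$ inequivalent orbits. On a sufficiently remote half-line the only arrows among them are those given by $\succeq$, and these form no cycle. So all remote subwords have rank at least $K+1$, a contradiction. The last statement holds because two equivalent orbits form a cycle.
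\end{proof}

\begin{defn}
For $g\in C(Y,\U)$, we denote by $\kappa(g,b)$ the least $b$-rank of a word of $g$, over all base points and all lengths, and we set $\kappa(g)=\sup_{b>0}\kappa(g,b)\in\N\cup\{\infty\}$.
\end{defn}

By Lemma~\ref{lem:basic}(ii), the condition $\kappa(g,b)\le K$ is open in $g$, and it is witnessed by the words of $g$ of a fixed length over all the points of some open subset of $Y$. As $T$ is minimal, it implies that over every $y$ the input of $g$ has at most $K$ future classes and at most $K$ past classes.

\subsection{Reduction of the tolerance}
The bound in Lemma~\ref{lem:basic}(i) blows up as $b\to0$. The next result shows that a suitable change of the input avoids this.

\begin{thm}\label{thm:key}
Let $g\in C(Y,\U)$ and $b,c>0$, and assume that $\kappa(g,b)\le K$. Then there is a word $w$, over some $y\in Y$, which has $c$-rank at most $K$ and satisfies $\|w_n-g(T^ny)\|<b$ for all $n$.
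\end{thm}
\begin{proof}
Call an input over $y$ \emph{admissible} if $\|w_n-g(T^ny)\|<b$ for all $n$. Let $K'$ be the least $c$-rank of an admissible word, and assume for contradiction that $K'>K$. Classes will refer to the tolerance $c$.
\par\smallskip
\emph{Step 1: a reference input.} There are a word $e$ and a nonempty open set $V_1\subset Y$ such that $e$ is admissible and has $c$-rank $K'$ over every point of $V_1$. There are also $n_0$ and a nonempty open set $V_0$ such that the word of $g$ of length $n_0$ has $b$-rank at most $K$ over every point of $V_0$. Fix $y\in Y$. Its orbit visits both sets infinitely often in both directions of time. In the input $(g(T^ny))_{n\in\Z}$, overwrite disjoint copies of $e$ starting at visits to $V_1$, infinitely many in each direction. Do it so sparsely that infinitely many intervals $[n,n+n_0)$, with $n>0$ and $T^ny\in V_0$, remain untouched. We call these intervals \emph{free}, and denote by $W$ the resulting input.

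A \emph{variant} is an admissible input which differs from $W$ at finitely many times. All variants have the same past and future classes. By the minimality of $K'$ and Lemma~\ref{lem:basic}(iii), each variant has a $c$-independent family of $K'$ complete orbits, which we call a \emph{basis}. By Lemma~\ref{lem:classes}, there are exactly $K'$ past classes and $K'$ future classes, and a basis represents each of them once.
\par\smallskip
\emph{Step 2: a matching common to all variants.} Given a variant $W'$, define a bipartite graph $\Gamma(W')$ as follows. A past class is joined to a future class if some complete $c$-path of $W'$ coincides with a member of the first in the remote past, and with a member of the second in the remote future. By the definition of the classes, such a path then exists for any choice of the two members.

Let $\zeta^1,\dots,\zeta^{K'}$ be a basis of $W'$. The past class of $\zeta^i$ is joined to the future class of $\zeta^j$ if and only if $i=j$ or $\zeta^i\to_c\zeta^j$. The edges with $i=j$ form a perfect matching. It is the only one, since any other would contain a nontrivial cycle of arrows. Denote it by $\mu(W')$.

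If a variant $W''$ is at distance less than $c$ from $W'$ at every time, its orbits are $c$-paths of $W'$. Thus $\mu(W'')$ is a perfect matching of $\Gamma(W')$, and $\mu(W'')=\mu(W')$. The variants form a convex set, so that $\mu(W')=\mu(W)$ for all of them. Fix from now on a basis $\xi^1,\dots,\xi^{K'}$ of $W$, and give the label $i$ to the past and future classes of $\xi^i$. We have proved that
\begin{equation}\label{eq:matching}
\text{the only perfect matching of }\Gamma(W')\text{ is the identity, for every variant }W'.
\end{equation}

\emph{Step 3: late changes can be crossed.} We claim that for each $s$ there is $s'>s$ with the following property: if a variant $W'$ agrees with $W$ before $s'$, then for each $i$ there is a $c$-path of $W'$ which starts at $\xi^i_s$ at time $s$ and eventually coincides with $\xi^i$.

Otherwise there are variants $W^l$, equal to $W$ before time $l$, for which this fails. Take a basis $(\zeta^{l,i})_i$ of $W^l$, numbered so that $\zeta^{l,i}$ has future class $i$. Along a subsequence it converges pointwise to a basis $(\zeta^i)_i$ of $W$. Let $\sigma(i)$ be the future class of $\zeta^i$; then $\sigma$ is a permutation. We have $\xi^{\sigma(i)}\to_c\zeta^i$ on $[s,\infty)$, and this arrow involves finitely many times. Hence, for $l$ large, a $c$-path of $W^l$ goes from $\xi^{\sigma(i)}_s$ to the orbit $\zeta^{l,i}$, and later on to $\xi^i$. In particular $\Gamma(W^l)$ joins the past class $\sigma(i)$ to the future class $i$, for every $i$. By~\eqref{eq:matching}, $\sigma$ is the identity, and these paths contradict the choice of $W^l$.
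\par\smallskip
\emph{Step 4: a second matching.} On a free interval, the $\xi^i$ are $K'>K$ orbits of a word of $g$ whose $b$-rank is at most $K$. So they have a cycle of arrows for the tolerance $b$. Some cycle
\[
\xi^{i_1}\to_b\xi^{i_2}\to_b\dots\to_b\xi^{i_r}\to_b\xi^{i_{r+1}}=\xi^{i_1},
\]
with $r\ge2$ and $i_1,\dots,i_r$ distinct, occurs on infinitely many free intervals. The controls which realize one of these arrows are admissible. Writing them into $W$ on that interval, we get a variant for which an \emph{orbit} passes from $\xi^{i_q}$ to $\xi^{i_{q+1}}$.

We choose times $s_1=0<s_2<\dots<s_{r+1}$ inductively. Given $s_q$, take one of those free intervals beyond the time $s_q'$ of Step~3, and let $W^{(q)}$ be the variant which realizes on it the $q$th arrow. Then take $s_{q+1}$ beyond this interval, and so large that all the paths given by Step~3 have joined the corresponding $\xi^i$. Between the times $s_q$ and $s_{q+1}$, the input $W^{(q)}$ has $c$-paths from $\xi^i$ to $\xi^i$ for every $i$, and also one from $\xi^{i_q}$ to $\xi^{i_{q+1}}$.

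Let $W^*$ be equal to $W^{(q)}$ on $[s_q,s_{q+1})$, for $q=1,\dots,r$, and to $W$ elsewhere. It is a variant. Concatenating the previous paths, we see that $\Gamma(W^*)$ joins $i$ to $i$ for every $i$, and $i_q$ to $i_{q+1}$ for every $q$. So it has a perfect matching different from the identity, which contradicts~\eqref{eq:matching}.
\end{proof}

\section{Finiteness of the chain components}\label{secuniv}
We now apply Theorem~\ref{thm:key} to a sequence of tolerances which tends to $0$. Each application prescribes the forcing at finitely many points only, and this allows us to treat many systems at the same time. We write $\kappa^p$ when the parameter has to be displayed.

\begin{prop}\label{prop:iterate}
Let $g_0\in C(Y,\U)$ and $b>0$.
\begin{itemize}
\item[(i)] Given countably many compact families of controlled systems with control space $\U$ and parameter spaces $P_0,P_1,\dots$, there is $g$ with $\|g-g_0\|<2b$ such that $\sup_{p\in P_l}\kappa^p(g)<\infty$ for every $l$.
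\item[(ii)] If $\kappa(g_0,b)\le K$ for a controlled system, there is $g$ with $\|g-g_0\|<2b$ and $\kappa(g)\le K$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Let $b_k=2^{-k}b$, and let $K_l$ be the bound of Lemma~\ref{lem:basic}(i) for the $l$th family and the tolerance $b_l$. We construct functions $g_k$ and increasing nonempty finite sets $S_k\subset Y$ such that $\|g_{k+1}-g_k\|<b_k$, $g_{k+1}=g_k$ on $S_k$, and
\begin{itemize}
\item[$(*)_k$] for each $l\le k$ and $p\in P_l$, some word of $g_k$ whose base points $T^ny$ all lie in $S_k$ has $b_k$-rank at most $K_l$ for the parameter $p$.
\end{itemize}
For $l=k$ any word of length one has this property, so we can start with any point $S_0$.

Assume $(*)_k$, and let $l\le k$ and $p\in P_l$. Theorem~\ref{thm:key} gives a word of $b_{k+1}$-rank at most $K_l$ which is at distance less than $b_k$ from the word of $g_k$ over the same point. By Lemma~\ref{lem:basic}(ii), both properties hold for all parameters near $p$ and all base points in a nonempty open set. By compactness, finitely many such words take care of $P_0,\dots,P_k$. Choose their base points, in the respective open sets, on different orbits of $T$ which do not meet $S_k$. Let $g_{k+1}$ be a local modification of $g_k$ which contains all these words and agrees with $g_k$ on $S_k$. Add to $S_k$ the points at which values have been prescribed. Then $(*)_{k+1}$ holds.

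The limit $g$ satisfies $\|g-g_0\|<2b$ and agrees with $g_k$ on $S_k$. Therefore $\kappa^p(g,b_k)\le K_l$ for $p\in P_l$ and all $k\ge l$, that is, $\kappa^p(g)\le K_l$.

(ii) Repeat the construction for this single system, with $K_0=K$ and with $S_0$ the set of base points of a word of $g_0$ of $b$-rank at most $K$.
\end{proof}

\begin{prop}\label{prop:count}
The map $G_g$ has at most $\kappa(g)$ chain components.
\end{prop}
\begin{proof}
Let $\Lambda_1,\dots,\Lambda_m$ be distinct components, and take $\delta$ as in (F2). If $b$ is small, the $b$-paths of $g$ are $\delta$-chains, by (S1). Since $T$ is minimal, each $\Lambda_i$ projects onto $Y$. Given any word of $g$, choose one of its orbits in each $\Lambda_i$. These orbits are $b$-independent, and so $\kappa(g,b)\ge m$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:universal}
Let $f$ be a Carath\'eodory family over $\Omega$, possibly $f=0$. There is $h\in C^\infty_\sigma(\Omega,\R^N)$ such that
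\[
\dot x=f_\omega(t,x)+F(\omega\pu t,x)+\ep\,h(\omega\pu t)
\]
has finitely many chain components for every locally Lipschitz $F\colon\Omega\times\R^N\to\R^N$ and every $\ep\neq0$ for which it is dissipative.

Moreover, their number is bounded by a constant which depends only on $j$ and $k$, if $\A\subset\Omega\times\Int B_j$, the supremum norm and the Lipschitz constant of $F$ on $\Omega\times B_j$ are at most $k$, and $1/k\le|\ep|\le k$.
\end{thm}
\begin{proof}
Apply Proposition~\ref{prop:iterate}(i) to the families of Proposition~\ref{prop:reduction}, for all $j,k\in\N$, and let $h=h_g$. Each dissipative equation of the statement satisfies the conditions of the last sentence for some $j$ and $k$. By Proposition~\ref{prop:reduction} and (F3), its chain components are suspensions of distinct chain components of the corresponding map $G_g$. Proposition~\ref{prop:count} finishes the proof.
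\end{proof}

The statement about~\eqref{eq:intro} is the case in which $f=0$, $\Omega=\mathbb T^2$, $\omega\pu t=\omega+t\,(1,\alpha)$, and $F$ does not depend on $\omega$.

\begin{rmk}
Let $f=0$, and let $F_0$ be a smooth dissipative vector field with infinitely many attracting equilibria. For $F=F_0$, any finite number of them keep disjoint trapping regions when $|\ep|$ is small. So the number of components is finite for each $\ep\ne0$, and tends to infinity as $\ep\to0$. The choice $F=F_0-\ep h$ shows that $h$ cannot be Lipschitz on $\Omega$, although it is smooth along the flow. For the same reason, the theorem is false over a periodic base.
\end{rmk}

\section{Spectral decomposition}\label{secspec}
A chain component need not contain a dense orbit. In this section we fix one controlled system and choose the forcing so that all the components do. As in the $C^1$ theory of Bonatti and Crovisier~\cite{BC}, the task is to turn chains into orbits. Here we must also keep the number of components under control.

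\subsection{Chains and paths}
A chain may jump in the base, while a path follows a true orbit of $T$. The next lemma, which uses that $T$ is an isometry, shows that jumps in the base are not needed.

\begin{lem}\label{lem:chains}
Assume that $\kappa(g)<\infty$. Let $z\in Z$, let $\Lambda$ be the chain component of $G_g$ which contains $\mathbb O(z)$, and let $z'$ be attainable from $\Lambda$. For every $b>0$ and every neighborhood $U$ of $z'$, there is a $b$-path of $g$ from $z$ to a point of $U$. If $z'\in\Lambda$, the path can be chosen so that it admits a continuation which ends in $\Lambda$.
\end{lem}
\begin{proof}
Let $M\subset\mathbb O(z)$ be a minimal set. Its fibers are nonempty and upper semicontinuous in $y$, so they are continuous at some $y_0$ (Fort~\cite{Fo}). Fix $z_0=(y_0,x_0)\in M$. Then, for $y$ near $y_0$, the fiber of $M$ over $y$ has a point near $x_0$.

For $0<r<1$, let $R_r$ be the closure of the set of endpoints of the $r$-paths of $g$, of positive length, which start at distance less than $r$ from $z_0$. These compact sets increase with $r$ and contain $z_0$. An $r$-path which starts in $R_r$ stays in $R_r$. In particular, a minimal set which meets $R_r$ is contained in it.
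\par\smallskip
First we check that
\begin{equation}\label{eq:nbhd}
\text{if }r<r'\text{, then }G_g\text{ maps a neighborhood of }R_r\text{ into }R_{r'}\,.
\end{equation}
Let $(x_n)$ be one of the paths which define $R_r$, over $y$ and with controls $u_n$, and let $y'$ be close to $y$. Put $x'_0=x_0'$ equal to the initial point of this path, and $x'_{n+1}=\Phi(T^ny',x_n,u_n)$. Since $T$ is an isometry, (S1) shows that $x_n'$ is close to $x_n$ and $g(T^ny')$ is close to $g(T^ny)$, uniformly in $n$ and in the path. By (S2), $(x_n')$ is an $r'$-path over $y'$ if $d(y,y')$ is small enough. Now let $\bar z$ be close to $R_r$. Choose a path which ends close to $\bar z$, and choose $y'$ so that the new path ends in the fiber of $\bar z$. One more application of (S2) continues it to $G_g(\bar z)$. This proves~\eqref{eq:nbhd}.

Next, the collection of minimal sets contained in $R_r$ is the same for all small $r$. Otherwise, with $K=\kappa(g)$, there would be $r_0<r_1<\dots<r_{K+1}$ and minimal sets $M_q\subset R_{r_q}$ disjoint from $R_{r_{q-1}}$. No $r_0$-path goes from $M_q$ to $M_{q'}$ if $q<q'$. Since each $M_q$ projects onto $Y$, this gives $\kappa(g,r_0)\ge K+1$, which is impossible.

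Take $r''<r<r'$ in that range. The omega limit set of each point of $R_{r'}$ contains a minimal set, which lies in $R_{r''}$. By~\eqref{eq:nbhd} applied to $r''<r$, the orbit of this point, and those of all nearby points, enter $R_r$ at a common time. By compactness $G_g^n(R_{r'})\subset R_r$ for $n$ large. Using~\eqref{eq:nbhd} again, $G_g^{n+1}$ maps a neighborhood of $R_r$ into $R_r$. Hence $\bigcap_nG_g^n(R_r)$ is an attractor. It contains $z_0$, and so $z'\in R_r$ by (F3). This holds for all small $r$.
\par\smallskip
Consequently there is an $r$-path from a point $(y_1,x_1)$, at distance less than $r$ from $z_0$, to the interior of $U$. If $r$ is small enough, there is $(y_1,\tilde x)\in M$ with $r+L\,d(\tilde x,x_1)<b$. By (S2) we get a $b$-path from $(y_1,\tilde x)$ to the interior of $U$. The same controls work for all initial points near $(y_1,\tilde x)$, and the orbit of $z$ contains such points. This proves the first assertion.

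If $z'\in\Lambda$, the first assertion gives a $b$-path from $z'$ to a point so close to $z_0$ that it is at distance less than $b/L$ from $M$ within its fiber. The same is true for initial points near $z'$. By (S2), one more step reaches $M$. It remains to shrink $U$ accordingly.
\end{proof}

\subsection{Construction of dense orbits}
Let $\OO\subset C(Y,\U)$ be a nonempty open set, and let $K$ be the least value of $\kappa$ on $\OO$. It is finite by Proposition~\ref{prop:iterate}. Among the $g\in\OO$ with $\kappa(g)=K$, choose $g_*$ with the largest number $m$ of chain components; note that $m\le K$. Take neighborhoods $Z_1,\dots,Z_m$ of these components as in (F2). There are an open ball $\OO_*\subset\OO$ around $g_*$ and $b_*>0$ such that, for all $g\in\OO_*$ and $b\le b_*$,
\begin{itemize}
\item[(a)] $\kappa(g,b)\ge K$;
\item[(b)] the $b$-paths of $g$ create no cycle among the $Z_i$, and each chain component of $G_g$ lies in the interior of one of them.
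\end{itemize}
Indeed, (a) follows from Proposition~\ref{prop:iterate}(ii) and the minimality of $K$, provided that the $2b_*$-neighborhood of $\OO_*$ lies in $\OO$. Property (b) follows from (F1) and (F2).

The next lemma says that an orbit in $Z_i$ can be continued inside $Z_i$ after a remote change of the forcing.

\begin{lem}\label{lem:reconnect}
Let $g\in\OO_*$, $b\le b_*$ and $\kappa(g,b)\le K$. Let $\xi$ be an orbit of $g$ over $y$, defined on $[s,\infty)$ and contained in $Z_i$. Let $g^l\in\OO_*$ be such that, for each $n\ge s$, one has $g^l(T^ny)=g(T^ny)$ for $l$ large. Then, for $l$ large, there is a $b$-path of $g^l$ on $[s,\infty)$ which equals $\xi_s$ at time $s$ and is eventually an orbit of $g^l$ contained in $\Int Z_i$. The same holds for $(-\infty,s]$, with the hypothesis on $g^l$ for $n<s$.
\end{lem}
\begin{proof}
By (a) and Lemma~\ref{lem:basic}(iii), $g^l$ has $K$ complete $b$-independent orbits over $y$. Translate them by times $n\to\infty$ with $T^ny\to y$ and pass to a limit. We obtain complete $b$-independent orbits $\zeta^{l,1},\dots,\zeta^{l,K}$ over $y$, each of them contained in an omega limit set. By (b), $\zeta^{l,j}$ stays in the interior of one set $Z_{i(l,j)}$.

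Suppose that the conclusion fails along a subsequence. We may assume that $i(l,j)=i(j)$ does not depend on $l$, and that $\zeta^{l,j}\to\zeta^j$ pointwise on $[s,\infty)$. The $\zeta^j$ are $b$-independent orbits of $g$. By Lemma~\ref{lem:classes}, $\xi$ is in the future class of some $\zeta^j$, and then $i(j)=i$ by (b). The arrow $\xi\to_b\zeta^j$ involves finitely many times, at which $g^l=g$ for $l$ large. So it provides a $b$-path of $g^l$ from $\xi_s$ to $\zeta^{l,j}$, a contradiction.

For the other half-line, use past classes and an arrow $\zeta^j\to_b\xi$ which ends before $s$. For $l$ large, the same controls give a path from $\zeta^{l,j}$ to $\xi$.
\end{proof}

Fix $y_1,\dots,y_m\in Y$ on different orbits of $T$. Let $\X$ be the set of the $(g,\xi^1,\dots,\xi^m)$ such that $g\in\OO_*$, $\kappa(g)\le K$, and each $\xi^i$ is a complete orbit of $g$ over $y_i$ which visits $\Int Z_i$ at arbitrarily large positive and negative times. It is a $G_\delta$ subset of the completely metrizable space $C(Y,\U)\times(X^\Z)^m$, and hence a Baire space. It is nonempty, as one sees by taking $g=g_*$.

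For an element of $\X$, each $Z_i$ contains a chain component of $G_g$, by (F1) and (b). The maximality of $m$ implies that it contains exactly one, which we denote by $\Lambda_i(g)$. Both limit sets of $\xi^i$ lie in $\Lambda_i(g)$, and therefore so does $\xi^i$.

We say that a complete $b$-path of $g$ over $y_i$ is of \emph{type $i$} if, outside a finite interval of times, it follows orbits of $g$ contained in $\Int Z_i$.

\begin{lem}\label{lem:complete}
Let $b\le b_*$, let $\kappa(g,b)\le K$, and assume that the ball of radius $4b$ around $g$ lies in $\OO_*$. For each $i$, let $\xi^i$ be a $b$-path of $g$ of type $i$. Let $\zeta$ be a finite $b$-path of $g$ over an orbit of $T$ which contains no $y_i$, and let $I$ be a finite interval. Then there is $(\bar g,\bar\xi^1,\dots,\bar\xi^m)\in\X$ such that $\|\bar g-g\|<4b$, $\bar\xi^i=\xi^i$ on $I$ for every $i$, and $\zeta$ is an orbit of $\bar g$.
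\end{lem}
\begin{proof}
Put $b_k=2^{-k}b$ and $g_0=g$. At stage $k$ we have a function $g_k$ with $\kappa(g_k,b_k)\le K$, and a $b_k$-path of $g_k$ of type $i$ for each $i$. We also have a finite set $S_k\subset Y$, at whose points the values of the function will not be changed any more, and a finite interval $I_k$. The set $S_k$ meets the orbit of $y_i$ at the points $T^ny_i$ with $n\in I_k$, and at these times the controls of the paths are the values of $g_k$. Initially $S_0$ and $I_0$ are empty and the paths are the $\xi^i$. We pass to the next stage in two steps.

First, take a finite interval $I'\supset I\cup I_k\cup[-k,k]$ outside which the paths follow orbits in the sets $\Int Z_i$. Theorem~\ref{thm:key} gives a word of $b_{k+1}$-rank at most $K$, at distance less than $b_k$ from a word of $g_k$. As its base point may vary in an open set, we place it on an orbit of $T$ which avoids $S_k$, the $y_i$ and the base points of $\zeta$. Let $\tilde g$ be a local modification of $g_k$ which contains this word, so that $\kappa(\tilde g,b_{k+1})\le K$. If its support is small enough, it does not affect $S_k$, $\zeta$ or the paths on $I'$. Moreover, by Lemma~\ref{lem:reconnect} applied to $g_k$ and $b_k$, the restrictions of the paths to $I'$ extend to $b_k$-paths of $\tilde g$ of the respective types.

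Second, take a finite interval $I_{k+1}\supset I'$, with endpoints in the range where the new paths follow orbits of $\tilde g$ in the sets $\Int Z_i$. Let $g_{k+1}$ be a local modification of $\tilde g$ whose values at $T^ny_i$, $n\in I_{k+1}$, are the controls of these paths. If $k=0$, we prescribe as well the controls of $\zeta$. If the support is small enough, $g_{k+1}=\tilde g$ on $S_k$ and on the word inserted in the first step. Moreover, by Lemma~\ref{lem:reconnect} applied to $\tilde g$ and $b_{k+1}$, the orbit segments just created extend to $b_{k+1}$-paths of $g_{k+1}$ of the respective types. Let $S_{k+1}$ be the union of $S_k$ and the points at which values were prescribed in the two steps.

Since $\|g_{k+1}-g_k\|<2b_k$, all these functions lie in $\OO_*$ and converge to a function $\bar g$ with $\|\bar g-g\|<4b$. The inserted words show that $\kappa(\bar g)\le K$. The orbit segments over $y_i$ increase to a complete orbit $\bar\xi^i$ of $\bar g$, which lies in $\Int Z_i$ at the endpoints of each $I_k$, $k\ge1$.
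\end{proof}

\begin{prop}\label{prop:dense}
For a dense set of $g\in C(Y,\U)$, the map $G_g$ has finitely many chain components, each of them contains a dense forward orbit, and the union of the basins of those which are attractors is open and dense in $Z$.
\end{prop}
\begin{proof}
It suffices to find such a $g$ in $\OO$. We show that a generic element of $\X$ provides one. Fix a countable base of open subsets of $Z$.

Given $i$, $n\in\N$ and basic sets $U$, $U'$ with $\cls U\subset U'$, consider the elements of $\X$ such that either $\Lambda_i(g)\cap\cls U=\emptyset$, or $\xi^i$ visits $U'$ after time $n$. They form an open set, by (F1). To see that it is dense, take an element with $\Lambda_i(g)\cap\cls U\ne\emptyset$, a small $b$, and a large finite interval $I\ni n$. Follow $\xi^i$ up to the end of $I$. By Lemma~\ref{lem:chains}, we can continue with a $b$-path which passes through $U'$ and ends in $\Lambda_i(g)$, and then with an orbit. This is a path of type $i$. Apply Lemma~\ref{lem:complete} to it and to the $\xi^j$, $j\neq i$, on an interval which contains $I$ and the time of the visit. We obtain a nearby element of the open set. For an element in all these sets, the forward orbit $(\xi^i_n)_{n\ge0}$ is contained in $\Lambda_i(g)$ and dense in it.

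Given a basic set $U$, consider now the elements of $\X$ for which there is an open set $V$ such that $\cls V$ lies in some $Z_i$, $G_g(\cls V)\subset V$, and the orbit of some point of $U$ enters $V$. This condition is open. It implies that $\bigcap_nG^n_g(\cls V)$ is an attractor, equal to $\Lambda_i(g)$ by (F3), whose basin meets $U$. To prove density, take any element of $\X$ and a point $z\in U$ whose base point is not on the orbit of any $y_j$. By (F4), some attracting component $\Lambda_i(g)$ is attainable from $\mathbb O(z)$. It has an open neighborhood $V$ with $\cls V\subset Z_i$ and $G_g(\cls V)\subset V$, and this inclusion persists for nearby functions. Lemma~\ref{lem:chains} gives a $b$-path $\zeta$ from $z$ to $V$, with $b$ as small as we wish, and Lemma~\ref{lem:complete} turns it into an orbit.

Baire's theorem finishes the proof.
\end{proof}

\begin{thm}\label{thm:spectral}
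Let $f$ be a Carath\'eodory family over $\Omega$ which is dissipative under bounded forcing. For each $r\in\N$ and $\eta>0$ there is $h\in C^\infty_\sigma(\Omega,\R^N)$, with $\|h\|_r<\eta$, such that the skew-product flow of $\dot x=f_\omega(t,x)+h(\omega\pu t)$ has the following properties.
\begin{itemize}
\item[(i)] Its chain recurrent set is the disjoint union of finitely many compact isolated invariant sets $\Lambda_1,\dots,\Lambda_m$, with no cycles among them.
\item[(ii)] Each $\Lambda_i$ contains a dense forward orbit.
\item[(iii)] The union of the basins of those $\Lambda_i$ which are attractors is open and dense in $\Omega\times\R^N$.
\end{itemize}
In particular, the forcing terms with these properties are dense in $C(\Omega,\R^N)$.
\end{thm}
\begin{proof}
Choose $j$ such that the global attractor lies in $\Omega\times\Int B_j$ for all $h$ with $\|h\|_0\le\eta$. Apply Proposition~\ref{prop:dense} to the controlled system of Proposition~\ref{prop:reduction} with $F=0$ and $\ep=1$, and take $g$ so small that $\|h_g\|_r<\eta$. Statements (i) and (ii) follow by suspension, using (F3) and (F4). We also get that the basins are dense in a neighborhood of $\A$. Every orbit enters this neighborhood and the maps $\Pi(t,\cdot)$ are open, which gives (iii). For the last assertion, replace $f$ by $f+h_0$, with $h_0\in C(\Omega,\R^N)$ arbitrary.
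\end{proof}

\begin{rmk}
Theorem~\ref{thm:spectral} is a density result, and we do not know whether its conclusions hold for a residual set of forcing terms. Since the base must be non-periodic, it does not decide Palis's conjecture for autonomous systems. It says that each dissipative smooth autonomous or periodic equation is a limit, in the $C^\infty$ topology in $(t,x)$, of two-frequency equations which satisfy (i)--(iii), provided that bounded forcing preserves its dissipativity.
\end{rmk}

\section{Applications}\label{secappl}
This last section translates the previous theorems into the language of pullback attractors, and then checks the conditions of Definition~\ref{def:system} for parabolic equations.

\subsection{Pullback attractors and dichotomy spectrum}
The dissipativity hypotheses follow from the comparison conditions of~\cite[Section~6.1]{LNO}. Assume that
\[
2\,\langle f_\omega(t,x),x\rangle\le a_\omega(t)\,|x|^2+c_\omega(t),
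\]
where $c_\omega\ge0$, $\int_t^{t+1}c_\omega\le C$ and $\exp\int_s^ta_\omega\le Ce^{-\gamma(t-s)}$ for all $s\le t$ and $\omega\in\Omega$, with $\gamma>0$. Since $2\langle q,x\rangle\le(\gamma/2)|x|^2+(2/\gamma)|q|^2$, the same conditions survive the addition of a bounded term $q$. The scalar comparison argument then shows that $f$ is dissipative under bounded forcing.

For a chain component $\Lambda$, let $W^u_\omega(\Lambda)$ be the set of the $x_0$ whose solution is defined for all $t\le0$ and satisfies $\dist(\Pi(t,\omega,x_0),\Lambda)\to0$ as $t\to-\infty$.

\begin{cor}
Consider any of the dissipative equations of Theorems~\ref{thm:universal} and~\ref{thm:spectral}. Its chain components $\Lambda_1,\dots,\Lambda_m$ form the finest Morse decomposition of $\A$, and they can be numbered so that the following holds for every $\omega\in\Omega$. Each trajectory converges to one $\Lambda_i$ as $t\to\infty$. Each bounded complete trajectory either lies in one $\Lambda_i$ or goes from $\Lambda_j$ to $\Lambda_i$ with $j>i$. The pullback attractor is
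\[
A_\omega=W^u_\omega(\Lambda_1)\cup\dots\cup W^u_\omega(\Lambda_m)\,.
\]
\end{cor}
\begin{proof}
Number the components compatibly with attainability. The statements follow from (F1) and (F4), because $\A$ is the union of the bounded complete trajectories.
\end{proof}

\begin{rmk}
Suppose that the vector field and its Jacobian with respect to $x$ are continuous on $\Omega\times\R^N$. Each $\Lambda_i$ is compact, connected and invariant, so the spectral theorem of Sacker and Sell~\cite{SS} applies to the linearized skew-product flow over it. Hence the dichotomy spectrum over the whole chain recurrent set is the union of at most $mN$ compact intervals.
\end{rmk}

\subsection{Parabolic equations}
Let $A$ be a positive self-adjoint operator with compact inverse on a Hilbert space $H$, let $0\le\alpha<1$, and put $E=D(A^\alpha)$. Assume that $F\colon\Omega\times E\to H$ is uniformly continuous on bounded sets, and Lipschitz in $x$ on bounded sets, uniformly in $\omega$. We consider the mild solutions in $E$ of
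\begin{equation}\label{eq:pde}
\dot x+\nu Ax=F(\omega\pu t,x)+\ep\,h(\omega\pu t),\qquad\nu>0\,;
\end{equation}
see Henry~\cite{He} and Sell and You~\cite{SY}. Dissipativity is understood as in Definition~\ref{def:diss}, with the norm of $E$ for the solutions and that of $H$ for the forcing. It implies the existence of a global attractor.

\begin{thm}\label{thm:pde}
The following statements hold.
\begin{itemize}
\item[(i)] There is $h\in C(\Omega,H)$ such that~\eqref{eq:pde} has finitely many chain components for all $\nu>0$ and $\ep\neq0$ for which it is dissipative.
\item[(ii)] Fix $\nu$ and $\ep\ne0$, and assume dissipativity under bounded forcing. For a dense set of $h\in C(\Omega,H)$, equation~\eqref{eq:pde} has finitely many chain components, and each of them contains a dense forward orbit.
\end{itemize}
\end{thm}
\begin{proof}
Let $\U=\{u\in C([0,\tau],H)\mid u(0)=u(\tau)=0\}$, with the supremum norm, and define $h_g$ by~\eqref{eq:hg}. For $j\in\N$, let $P_j$ be the set of the $(\nu,\ep)$ with $\nu,|\ep|\in[1/j,j]$. Let $F_j$ be the composition of $F$ with the projection onto the ball of radius $j$ of $E$. It is bounded and globally Lipschitz in $x$. Denote by $\Psi(p,y,x,u)$ the value at time $\tau$ of the solution of
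\[
\dot\xi+\nu A\xi=F_j(y\pu t,\xi)+\ep\,u(t),\qquad\xi(0)=x\,.
\]
The variation of constants formula shows that $\Psi$ is continuous, uniformly continuous in $y$, and Lipschitz in $(x,u)$. It also shows that, for a fixed $\beta\in(\alpha,1)$, the values of $\Psi$ for $p\in P_j$, $\|x\|_E\le j$ and $\|u\|\le1$ lie in a closed ball $X$ of $D(A^\beta)$. This ball is a compact convex subset of $E$. Let $\Phi$ be the composition of $\Psi$ with the nearest point projection of $E$ onto $X$. Then (S1) holds.

To check (S2), let $\xi^1$ and $\xi^2$ be the solutions with control $u$ which start at $x$ and $x'$. Let $\theta\colon[0,\tau]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $\tau$. The function $\xi=\theta\,\xi^1+(1-\theta)\,\xi^2$ goes from $x'$ to $\xi^1(\tau)$, and it is the solution for the control
\[
u'=u+\ep^{-1}\big[\dot\theta\,(\xi^1-\xi^2)+\theta\,F_j(y\pu t,\xi^1)+(1-\theta)\,F_j(y\pu t,\xi^2)-F_j(y\pu t,\xi)\big]\,.
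\]
The bracket is continuous and vanishes near $0$ and $\tau$. Its norm in $H$ is bounded by a constant times $\sup_t\|\xi^1(t)-\xi^2(t)\|_E$, and hence by a constant times $\|x-x'\|_E$.

If $\|g\|\le1$ and the global attractor of~\eqref{eq:pde} with $h=h_g$ lies in the open ball of radius $j$, then its section over $Y$ is an attractor of $G_g$ in $Y\times X$, and near it $G_g$ is the time-$\tau$ map. Now (i) follows from Propositions~\ref{prop:iterate}(i) and~\ref{prop:count}, and (ii) from Proposition~\ref{prop:dense}, exactly as for ordinary equations. For the density in (ii), absorb an arbitrary $\ep h_0$ into $F$.
\end{proof}

The Navier--Stokes equations on a smooth bounded planar domain, with no-slip boundary conditions, have the form~\eqref{eq:pde}. Here $H$ is the usual space of square integrable solenoidal fields, $A$ is the Stokes operator, $\alpha=3/4$, and $F(\omega,x)=f_0(\omega)-B(x,x)$, where $B$ is the inertial term. They are dissipative under bounded forcing for every viscosity (see~\cite[Chapter~6]{SY}). We conclude the following.

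\begin{cor}
Let $f_0\in C(\Omega,H)$, possibly $f_0=0$. There is $h\in C(\Omega,H)$ such that, for every viscosity $\nu>0$ and every $\ep\ne0$, the global attractor of the two-dimensional Navier--Stokes equations with force $f_0(\omega\pu t)+\ep\,h(\omega\pu t)$ has a finest Morse decomposition. For each fixed viscosity and a dense set of forces in $C(\Omega,H)$, it has a finest Morse decomposition whose sets are all topologically transitive.
\end{cor}

\end{document}
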